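\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathfrak A}
\newcommand\Ca{\mathfrak C}
\newcommand\Da{\mathfrak D}
\newcommand\Ha{\mathfrak H}
\newcommand\Ma{\mathfrak M}
\newcommand\Oo{\mathcal O}
\newcommand\Ee{\mathcal E}
\newcommand\Nn{\mathcal N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Maximal selectivity for arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ha$ be an order of any rank in a central simple algebra of any degree
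over a global field. We characterize when $\Ha$ is selective for some genus
of orders of maximal rank, and we compute the infimum, over all genera, of
the proportion of spinor genera representing it. A largest representation
field exists if and only if the degrees and multiplicities of the simple
constituents of $\Ha$ have greatest common divisor $1$. Otherwise the
proportion can be arbitrarily small. The formula involves the normalizers
of certain minimal retracts of the completions of $\Ha$, which we call
cores. Arenas-Carmona had computed this field for orders in a maximal
subfield of an algebra of prime degree.
\end{abstract}

\section{Introduction}

Fix a global field $K$, a finite non-empty set $S$ of places that includes
the archimedean ones, and a central simple $K$-algebra $\A$ of degree $n$
with reduced norm $N$. Write $\Oo$ for the ring of $S$-integers and $J_K$
for the idele group. An order is an $\Oo$-subalgebra of $\A$, containing
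$1$, that is finitely generated as a module. For orders $\Ha\subseteq\Da$,
with $\Da$ of maximal rank, put
$$H(\Da_\wp|\Ha_\wp)=\{N(u)\mid u\in\A_\wp^*,\ u^{-1}\Ha_\wp u\subseteq\Da_\wp\}$$
for $\wp\notin S$, put $H(\Da_\wp|\Ha_\wp)=N(\A_\wp^*)$ for $\wp\in S$, and let
$H(\Da|\Ha)=J_K\cap\prod_\wp H(\Da_\wp|\Ha_\wp)$.
We use the following facts from \cite{spinor} and \cite[\S2]{small}. The
spinor genera in the genus of $\Da$ correspond to the elements of
$\Gal(\Sigma/K)$, where $\Sigma$ is the class field of $K^*H(\Da|\Da)$. Those
that represent $\Ha$, meaning that one of their orders contains $\Ha$,
correspond to the image of $H(\Da|\Ha)$. Two subfields of $\Sigma$ measure
this image:
\begin{enumerate}
\item the lower representation field $F_-(\Da|\Ha)$, which is the class
field of the group generated by $K^*H(\Da|\Ha)$;
\item the upper representation field $F^-(\Da|\Ha)\supseteq F_-(\Da|\Ha)$,
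which is the class field of the stabilizer of $K^*H(\Da|\Ha)$ in $J_K$.
\end{enumerate}
They agree exactly when $K^*H(\Da|\Ha)$ is a group. Their common value is
then the representation field $F(\Da|\Ha)$, and a proportion
$1/[F(\Da|\Ha):K]$ of the spinor genera represent $\Ha$. In general the
proportion is a positive multiple of $1/[F^-(\Da|\Ha):K]$. We call $\Ha$
\emph{selective} for the genus if the proportion is less than $1$, that is,
if $F^-(\Da|\Ha)\neq K$. The earlier results closest to ours are listed below.

{\footnotesize
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
Ref. & $\A$ & $\Ha$ & $\Da$ & Result\\ \hline\hline
\cite{Chevalley} & matrix & max.\ in a max.\ subfield & maximal & $F$\\ \hline
\cite{CF} & quaternion & commutative & maximal & $F$\\ \hline
\cite{LS} & odd prime degree & in a max.\ subfield & maximal & $F$\\ \hline
\cite{abelianos} & any & commutative & maximal & $F$\\ \hline
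\cite{small} & any & rank $\leq7$ & maximal & $F$ exists\\ \hline
\cite{XX} & degree $\geq3$ & in a max.\ subfield & any & adelic criterion\\ \hline
\cite{max} & prime degree & in a max.\ subfield & varying & $F_M$\\ \hline
\end{tabular}
\]}

The last line refers to the \emph{maximal representation field}
$F_M(\A|\Ha)$, the largest of the fields $F(\Da|\Ha)$ as $\Da$ varies, if
there is a largest one. Arenas-Carmona \cite{max} proved that it exists when
$n$ is prime and $K\Ha$ is a maximal subfield. He identified it with the
class field $F_0(\A|\Ha)$ of $K^*H(\Ha|\Ha)$ and made this field explicit.
Here we drop all hypotheses on $n$ and on $\Ha$. In this generality $F_M$
may fail to exist, and when it exists it may differ from $F_0$.

Let $B=K\Ha$, let $J$ be its radical, and write $\bar B=B/J=\prod_iB_i$,
where $B_i$ is simple of degree $d_i$ over its center $Z_i$. Write
$\A=\End_\Delta(V)$ with $\Delta$ a division algebra. The action of $\bar B$ on
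$\gr V=\bigoplus_jJ^jV/J^{j+1}V$ embeds it in $\End_\Delta(\gr V)\cong\A$.
Its centralizer there is a product of central simple $Z_i$-algebras, whose
degrees we call $m_i$. Thus
\begin{equation}\label{norm}
N(b)=\prod_iN_{Z_i/K}\big(\Nrd_{B_i}(b_i)\big)^{m_i}
\end{equation}
for $b\in B$ with image $(b_i)$. Let $g$ be the greatest common divisor of
all the $d_i$ and all the $m_i$. In characteristic $0$, these numbers are
the dimensions and the multiplicities of the composition factors of
$\bar K^n$ under $\Ha$.

\begin{Theorem}\label{th1}
The field $F_M(\A|\Ha)$ exists if and only if $g=1$. More precisely:
\begin{enumerate}
\item If $g=1$, there is an order $\Da_0\supseteq\Ha$ of maximal rank such
that $F(\Da|\Ha)$ is defined and equals $F_M(\A|\Ha)$ for every $\Da$ of
maximal rank with $\Ha\subseteq\Da\subseteq\Da_0$.
\item If $g>1$, every finite abelian extension of $K$ of exponent dividing
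$g$, split completely at $S$, lies in some $F(\Da|\Ha)$. In particular,
there are genera in which $\Ha$ is represented by an arbitrarily small
positive proportion of the spinor genera.
\end{enumerate}
\end{Theorem}

For $\wp\notin S$, consider the idempotent endomorphisms of $\Ha_\wp$ that are
limits of conjugations by elements of $\A_\wp^*$. The image of one of least
rank is called a \emph{core} of $\Ha_\wp$. It is a suborder, unique up to
conjugation, and it equals $\Ha_\wp$ if $B$ is semisimple (\S2). Let $G_\wp$
be the group of reduced norms of the elements normalizing a core. For
$\wp\in S$ let $G_\wp=N(\A_\wp^*)$.

\begin{Theorem}\label{th2}
Let $F_\infty$ be the largest abelian extension of $K$ whose Artin map is
trivial on all the groups $N_{Z_i/K}(J_{Z_i})^{d_i}$ and all the groups $G_\wp$.
Then $F_\infty$ contains every $F^-(\Da|\Ha)$, and each finite subextension of
$F_\infty/K$ lies in a representation field $F(\Da|\Ha)$ that is defined.

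Consequently, $\Ha$ is selective for some genus if and only if
$F_\infty\neq K$, the infimum of the proportions of spinor genera representing
$\Ha$ is $1/[F_\infty:K]$, and $F_M(\A|\Ha)=F_\infty$ whenever $F_\infty/K$ is finite.
\end{Theorem}

When $\bar B$ is commutative, the groups $G_\wp$ can be replaced by explicit
symbols. Let $L$ be the largest abelian extension of $K$ that embeds in
every $Z_i$. For $\wp\notin S$ write $\bar B_\wp=\prod_PZ_P$, and set
$n_P=m_i[Z_P:K_\wp]$ if $Z_P$ is a completion of $Z_i$. Let $\Gamma_\wp$ be the
group of automorphisms of $\bar B_\wp$ induced by the normalizer of a core.
If $B$ is semisimple, the Skolem--Noether theorem shows that $\Gamma_\wp$
consists of the $\Oo_\wp$-algebra automorphisms of $\Ha_\wp$ that preserve the
multiplicities. An element $\sigma\in\Gamma_\wp$ permutes the factors $Z_P$.
For each cycle, let $s$ be its length, let $Z_P$ be one of its members, and
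let $r$ be the order of $\tau=\sigma^s|_{Z_P}$. Define
$$\theta_\wp(\sigma)=\prod_{\text{cycles}}
\big((-1)^{sn_P-n_P/r},L/K\big)_\wp\,(\tau|_L)^{n_P\inv_\wp(\A)}\in\Gal(L/K).$$
Here $(\ \cdot\ ,L/K)_\wp$ is the local Artin map and $\inv_\wp$ is the Hasse
invariant, so that $n_P\inv_\wp(\A)$ is an integer modulo $n_P$.

\begin{Theorem}\label{th3}
Assume that $\bar B$ is commutative. Then $F_M(\A|\Ha)$ is the subfield of $L$
fixed by the elements $\theta_\wp(\sigma)$, for $\wp\notin S$ and
$\sigma\in\Gamma_\wp$, and by the decomposition groups of the places in $S$
other than the real places ramified in $\A$.
\end{Theorem}

To compare with \cite{max}, let $S$ be the set of archimedean places of a
number field, and let $B$ be a maximal subfield, cyclic of prime degree $n$.
For odd $n$, the symbol at a non-split place is $\sigma^{n\inv_\wp(\A)}$.
So $F_M=B$ exactly when $\Gamma_\wp$ is trivial at every place ramified in
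$\A$, which is \cite[Thm.~1.2]{max}. For $B=K(\sqrt d)$ we obtain $F_M=B$
exactly when $\A\cong\left(\frac{-1,d}K\right)$. This is \cite[Thm.~1.1]{max},
with the real places included in the ramification condition.

By strong approximation, spinor genera are conjugacy classes unless $\A_\wp$
is a division algebra for every $\wp\in S$. Our last theorem settles the
question for conjugacy classes in that remaining case. Some examples of this
kind of selectivity were found in \cite{roots}.

\begin{Theorem}\label{th4}
Assume that $\A_\wp$ is a division algebra for every $\wp\in S$. There is a genus
in which some, but not all, conjugacy classes represent $\Ha$ if and only if
either $K\neq B\neq\A$, or $B=\A$ and the genus of $\Ha$ has more than one class.
\end{Theorem}

The passage from local to global follows \cite{max}. The continuity argument
there requires the local order to lie in only finitely many maximal orders,
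and cores allow us to remove that condition. The name, and the idea of using
a minimal retract, come from graph theory \cite{HN}. The contraction of block
triangular orders used below appears in \cite{small}. We have no closed
formula for the core of a non-semisimple order, except in the split
situation of Proposition \ref{core}(e).

\section{Cores and a continuity principle}

In this section $k$ is a non-archimedean local field with ring of integers
$O$ and uniformizer $\pi$, and $\Ha$ is an $O$-order of any rank in a central
simple $k$-algebra $A=\End_\Delta(V)$ of degree $n$. The symbols $B=k\Ha$, $J$
and $\bar B$ have their previous meaning, and $\bar\Ha$ is the image of $\Ha$
in $\bar B$. We write $c_u(x)=u^{-1}xu$, so that $c_vc_u=c_{uv}$, and
$\Nn(\Ha)=\{u\in A^*\mid c_u(\Ha)=\Ha\}$.

A \emph{degeneration} of $\Ha$ is an element of the closure of
$\{c_u|_\Ha\mid u\in A^*\}$ in the finite dimensional space $\Hom_O(\Ha,A)$.
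It is a ring homomorphism that preserves reduced characteristic polynomials.
Degenerations can be composed. Indeed, if $\phi=\lim_tc_{u_t}$ maps $\Ha$ into
an order $\Ha'$, and $\psi=\lim_jc_{v_j}$ on $\Ha'$, then
\begin{equation}\label{comp}
\psi\phi=\lim_j\lim_tc_{u_tv_j}\quad\text{on }\Ha.
\end{equation}
The first lemma is a form of the familiar fact that an orbit in a module
variety is open in its closure.

\begin{lemma}\label{rigid}
If degenerations $\phi_t$ of $\Ha$ converge to the inclusion $\iota:\Ha\to A$,
then $\phi_t=c_{x_t}|_\Ha$ for large $t$, with $x_t\to1$.
\end{lemma}

\begin{proof}
Fix a basis $(h_j)$ of $\Ha$, and put $T_\phi(x)=\big(h_jx-x\phi(h_j)\big)_j$ for
$x\in A$. If $C$ is the centralizer of $\Ha$, then $\ker T_{c_u}=Cu$. By
semicontinuity of the rank, $\dim\ker T_\phi\geq\dim C$ for every degeneration
$\phi$. Write $A=C\oplus W$ as a vector space. Since $T_\iota$ is injective on $W$,
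there is $\delta>0$ such that $\|T_{\phi_t}w\|\geq\delta\|w\|$ for $w\in W$ and large
$t$. Hence $\ker T_{\phi_t}$ projects isomorphically onto $C$, and it contains
an element $x_t=1+w_t$ with $w_t\in W$. From $T_{\phi_t}w_t=-T_{\phi_t}1\to0$ we get
$w_t\to0$. So $x_t$ is eventually invertible, and then $\phi_t=c_{x_t}|_\Ha$.
\end{proof}

Let $\Ee(\Ha)$ be the set of degenerations that map $\Ha$ into itself. It is a
closed submonoid of the profinite ring $\End_O(\Ha)$. For $\phi\in\Ee(\Ha)$, the
powers $\phi^{j!}$ converge to an idempotent $\phi^\omega\in\Ee(\Ha)$, as one sees
modulo each power of $\pi$. A core of $\Ha$ is the image of an idempotent of
least rank in $\Ee(\Ha)$.

\begin{proposition}\label{core}
Let $\Ca=e(\Ha)$ be a core, with $e$ the corresponding idempotent.
\begin{enumerate}
\item[(a)] We have $e=\lim c_{u_t}|_\Ha$ with $N(u_t)=1$. Moreover
$H(\Da|\Ha)=H(\Da|\Ca)$ for every order $\Da$ of maximal rank, whether or not
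it contains $\Ha$.
\item[(b)] Every element of $\Ee(\Ca)$ equals $c_v|_\Ca$ for some $v\in\Nn(\Ca)$.
\item[(c)] All cores of $\Ha$ are conjugate.
\item[(d)] The map $\Ca\to\bar\Ha$ is onto, and $k\Ca$ has the same semisimple
quotient and multiplicities as $B$. If $J=0$, then $\Ca=\Ha$.
\item[(e)] If the $O$-algebra map $\Ha\to\bar\Ha$ has a section, the image of
that section is a core.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In any characteristic, $k^*/k^{*n}$ is a compact Hausdorff group. Let $Y$
be the closure of the set of pairs $(c_u|_\Ha,N(u)k^{*n})$. By compactness,
$(e,a)\in Y$ for some $a$. Applying (\ref{comp}) repeatedly gives
$(e,1)=(e^n,a^n)\in Y$. After multiplying by scalars, we obtain $u_t$ with
$c_{u_t}|_\Ha\to e$ and $N(u_t)\to1$. The reduced norm is an open map, so there
are $y_t\to1$ with $N(u_ty_t)=1$. Replace $u_t$ by $u_ty_t$.

If $c_v(\Ca)\subseteq\Da$, then $c_{u_tv}|_\Ha$ converges to $c_ve$, whose image
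lies in the open lattice $\Da$. So $c_{u_tv}(\Ha)\subseteq\Da$ for large $t$.
This proves $H(\Da|\Ca)\subseteq H(\Da|\Ha)$. The reverse inclusion holds
because $\Ca\subseteq\Ha$.

(b) Let $\phi\in\Ee(\Ca)$. Then $\phi^\omega e$ is an idempotent in $\Ee(\Ha)$ with
image $\phi^\omega(\Ca)$. By minimality $\phi^\omega$ has full rank, so it is the
identity of $\Ca$, and $\phi$ is an automorphism. Approximating the
degenerations $\phi^{j!-1}$ by conjugations, we find $v_j$ such that
$c_{v_j}\phi$ converges to the inclusion of $\Ca$. By Lemma \ref{rigid},
$c_{v_j}\phi$ is a conjugation for large $j$. Hence so is $\phi$.

(c) Let $\Ca'=e'(\Ha)$ be another core. By (b), $e'e|_{\Ca'}$ is onto $\Ca'$,
so $e'(\Ca)=\Ca'$. Also $ee'|_\Ca=c_v|_\Ca$ for some $v$. The degenerations
$c_v^{-1}c_{u_t}e'|_\Ca$ therefore converge to the inclusion, and
Lemma \ref{rigid} shows that $e'|_\Ca$ is a conjugation.

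(d) Extend $e$ linearly to $B$. Every element of its kernel has reduced
characteristic polynomial $X^n$, so $\ker e\subseteq J$. Thus $h\equiv e(h)$
modulo $J$, and $k\Ca\to\bar B$ is onto with nilpotent kernel. The
multiplicities agree by the Jordan--H\"older theorem for the
$(k\Ca,\Delta)$-bimodule $V$.

(e) Let $B_0$ be the span of the image of the section. Since
$B_0\otimes_k\Delta^{\rm op}$ is semisimple, there are $(B_0,\Delta)$-bimodules $V_j$
with $J^jV=V_j\oplus J^{j+1}V$. Let $u$ act on $V_j$ as $\pi^{-j}$. Then
$c_{u^t}$ fixes $B_0$ and tends to $0$ on $J$. Its limit is an idempotent in
$\Ee(\Ha)$ with the required image, and its rank is minimal by (d).
\end{proof}

By (c), the group $G=N\big(\Nn(\Ca)\big)$ depends only on $\Ha$.

\begin{proposition}\label{cont}
For every order $\Da$ of maximal rank, $G\,H(\Da|\Ha)=H(\Da|\Ha)$. For every
open subgroup $U\supseteq G$ of $k^*$, there is an order $\Da\supseteq\Ha$ of
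maximal rank such that $H(\Da|\Ha)$ is a subgroup of $U$.
\end{proposition}

\begin{proof}
The first statement is clear for $H(\Da|\Ca)$, which equals $H(\Da|\Ha)$.
For the second, take a maximal order $\Ma\supseteq\Ha$, and put
$$\Da_t=\Ca+\pi^t\Ma,\qquad\Omega=\{x\in\Ma^*\mid N(x)\in U\}.$$
We claim that, for large $t$, every $u$ with $c_u(\Ca)\subseteq\Da_t$ lies in
$\Nn(\Ca)\Omega$. Suppose that $u_t$ is a counterexample for infinitely many $t$.
The maps $c_{u_t}|_\Ca$ lie in the compact set $\Hom_O(\Ca,\Ma)$, so we may assume
that they converge. The limit has image in $\bigcap_t\Da_t=\Ca$. By
Proposition \ref{core}(b) it is $c_v|_\Ca$ with $v\in\Nn(\Ca)$. Then
$c_{v^{-1}u_t}|_\Ca$ converges to the inclusion. By Lemma \ref{rigid} there are
$x_t\to1$ such that $v^{-1}u_tx_t^{-1}$ centralizes $\Ca$. Since $\Omega$ is open,
$u_t\in\Nn(\Ca)\Omega$ for large $t$, a contradiction.

Fix a large $t$, and write such an element as $u=vx$ with $v\in\Nn(\Ca)$ and
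$x\in\Omega$. Then $c_x(\Ca)\subseteq\Da_t$ and $c_x(\Ma)=\Ma$, so
$c_x(\Da_t)\subseteq\Da_t$. Equality holds because both have the same index in
$\Ma$. Therefore
$$H(\Da_t|\Ha)=H(\Da_t|\Ca)=G\cdot N\big(\Omega\cap\Nn(\Da_t)\big),$$
which is a subgroup of $U$. Finally, Proposition \ref{core}(a) provides $w$
with $N(w)=1$ and $c_w(\Ha)\subseteq\Da_t$. The order $\Da=w\Da_tw^{-1}$ contains
$\Ha$, and $H(\Da|\Ha)=H(\Da_t|\Ha)$.
\end{proof}

When $B$ is separable, compactness can be replaced by a lifting argument in
the style of Maranda \cite{Maranda}, which gives an explicit order. Let
$\epsilon=\sum x_j\otimes y_j\in B\otimes_kB$ be a separability idempotent. This means
that $\sum x_jy_j=1$ and $\sum hx_j\otimes y_j=\sum x_j\otimes y_jh$ for all $h\in B$.

\begin{proposition}\label{eff}
Let $B$ be separable and let $\Ma\supseteq\Ha$ be a maximal order. Choose
$c,f\geq0$ with $\pi^c\epsilon\in\Ha\otimes\Ha$ and $\pi^f(\Ma\cap B)\subseteq\Ha$. If
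$l\geq1$ and $t\geq f+2c+l$, then $H(\Ha+\pi^t\Ma|\Ha)\subseteq G\,(1+\pi^lO)$.
\end{proposition}

\begin{proof}
Suppose that $c_u(\Ha)\subseteq\Ha+\pi^t\Ma$. Choose a linear map $\psi:\Ha\to\Ha$
with $\psi(1)=1$ and $\psi\equiv c_u$ modulo $\pi^t\Ma$. Its defect
$\delta(x,y)=\psi(xy)-\psi(x)\psi(y)$ takes values in $\pi^a\Ha$, where $a=t-f>2c$.
Put $\eta(x)=\sum\psi(x_j)\delta(y_j,x)\in\pi^{a-c}\Ha$. The identity
$$\delta(y_j,xy)-\delta(y_j,x)\psi(y)=\delta(y_jx,y)-\psi(y_j)\delta(x,y)$$
and the properties of $\epsilon$ give
$$\eta(xy)-\eta(x)\psi(y)\equiv\psi(x)\eta(y)-\delta(x,y)\pmod{\pi^{2a-c}\Ha}.$$
So $\psi+\eta$ fixes $1$ and has defect in $\pi^{2a-2c}\Ha$. As $2a-2c>a$, iteration
yields a ring endomorphism $\psi'$ of $\Ha$ congruent to $\psi$ modulo
$\pi^{a-c}\Ha$. The element $w=\sum\psi'(x_j)c_u(y_j)$ lies in $1+\pi^{a-2c}\Ma$ and
satisfies $\psi'(h)w=wc_u(h)$. Hence $\psi'=c_{uw^{-1}}|_\Ha$, and
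$uw^{-1}\in\Nn(\Ha)$ by Proposition \ref{core}(b) and (d). Since
$N(w)\in1+\pi^lO$, we are done.
\end{proof}

\section{Computation of the maximal representation field}

We return to the global notation and fix a maximal order $\Ma\supseteq\Ha$.
Since $K_\wp/K$ is separable, $J_\wp$ is the radical of $B_\wp$. The simple
factors of $\bar B_\wp$ have the completions $Z_P$ of the $Z_i$ as centers,
with the same degrees and multiplicities as before. Inseparable extensions
$Z_i/K$ are allowed throughout. Recall that a purely inseparable extension of
local fields of degree $q$ has norm $x\mapsto x^q$, and that this map is an
isomorphism between the two fields.

The next lemma is close to the computations in \cite[\S3]{small}.

\begin{lemma}\label{good}
For almost all $\wp$ we have
$$H(\Ma_\wp|\Ha_\wp)=\Oo_\wp^*\prod_iN_{Z_i/K}(Z_{i,\wp}^*)^{d_i}.$$
\end{lemma}

\begin{proof}
For almost all $\wp$, the algebra $\A_\wp$ is split and $\bar\Ha_\wp$ is a product of
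rings $M_{d_i}(\Oo_P)$, where $\Oo_P$ is the ring of integers of $Z_P$. Take such
a place and write $\Ma_\wp=\End(\Lambda)$ for a lattice $\Lambda$ in $K_\wp^n$.
Both sides of the formula are stable under $\Oo_\wp^*K_\wp^{*n}$. Also,
$c_u(\Ha_\wp)\subseteq\Ma_\wp$ if and only if $u\Lambda$ is $\Ha_\wp$-stable.

Choose a composition series of $K_\wp^n$ as a $B_\wp$-module. Its factors are the
modules $Z_P^{d_i}$, and each of them occurs. Two stable lattices in $Z_P^{d_i}$
differ by a scalar $z\in Z_P^*$, which has determinant $N_{Z_P/K_\wp}(z)^{d_i}$.
The relative index of two lattices is additive along the series, so the left
side is contained in the right side.

Conversely, in a basis of $\Lambda$ adapted to the series, $\Ha_\wp$ is block upper
triangular. Let $u$ be block diagonal with $j$-th block $\pi^{njt}z_j$, where
$\pi$ is a uniformizer of $K_\wp$ and $z_j$ is any non-zero scalar of the $j$-th
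factor. Then $c_u$ fixes the diagonal blocks of $\Ha_\wp$, and for large $t$ it
makes the other blocks integral. This gives the reverse inclusion.
\end{proof}

\subparagraph{Proof of Theorem \ref{th2}}
Let $\Da\supseteq\Ha$ have maximal rank, and let $\chi$ be a character of
$\Gal(F^-(\Da|\Ha)/K)$, viewed as an idele class character. It is trivial on
every idele that stabilizes $H(\Da|\Ha)$. By Proposition \ref{cont}, it is
trivial on every $G_\wp$. For almost all $\wp$ we have $\Da_\wp=\Ma_\wp$, and then
$\chi$ is trivial on the group in Lemma \ref{good}. So the idele class character
$(\chi\circ N_{Z_i/K})^{d_i}$ of $Z_i$ has trivial components at almost all places.
By weak approximation it is trivial. Hence $F^-(\Da|\Ha)\subseteq F_\infty$.

Now let $F'\subseteq F_\infty$ be finite over $K$, and let $U_\wp\supseteq G_\wp$ be the
kernel of its Artin map at $\wp$. Let $T$ be the finite set of places outside
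$S$ that ramify in $F'$ or are exceptions to Lemma \ref{good}. For $\wp\in T$,
choose $\Da_\wp$ by applying Proposition \ref{cont} to $U_\wp$. For the other
places outside $S$, put $\Da_\wp=\Ma_\wp$. These are the completions of an order
$\Da\supseteq\Ha$ of maximal rank. At every place, $H(\Da_\wp|\Ha_\wp)$ is a subgroup
of $U_\wp$. Thus $F(\Da|\Ha)$ is defined and contains $F'$. The remaining
assertions follow from the description of the proportions in \S1.\qed

\medskip

If $B$ is separable, one may instead take $\Da_\wp=\Ha_\wp+\wp^t\Ma_\wp$ for
$\wp\in T$. Here $t$ is given by Proposition \ref{eff}, for any $l\geq1$ that is at
least the conductor exponent of $F'$ at $\wp$. Then $F'\subseteq F_-(\Da|\Ha)$.
When $F_\infty/K$ is finite, the choice $F'=F_\infty$ gives an explicit genus
attaining $F_M$.

The proofs of Theorems \ref{th1} and \ref{th3} require the norms of
normalizing elements.

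\begin{lemma}\label{normal}
Let $k$ and $A$ be as in \S2. Let $R\subseteq A$ be a subalgebra whose semisimple
quotient has simple factors $R_P$, with centers $Z_P$, degrees $d_P$ and
multiplicities $m_P$. Put $n_P=[Z_P:k]d_Pm_P$. Let $u\in A^*$ normalize $R$, and let
$\sigma$ be the automorphism of $\prod Z_P$ induced by $x\mapsto uxu^{-1}$. For each
cycle of $\sigma$ define $s,\tau,r$ as in \S1, and let $E\subseteq Z_P$ be the fixed
field of $\tau$. Then
$$N(u)=\prod_{\text{\rm cycles}}(-1)^{sn_P-n_P/r}N_{E/k}(\gamma),$$
where each $\gamma$ lies in $E^{*d_P}E^{*m_P}$. If $d_P=1$, then
$(\gamma,Z_P/E)=\tau^{n_P\inv(A)}$.
\end{lemma}

\begin{proof}
The element $u$ preserves the filtration of $V$ by the powers of the radical
of $R$, and it acts on the graded space with the same reduced norm. So we may
assume that $R$ is semisimple. Fix a cycle, and write $d=d_P$ and $m=m_P$. Let
$\varepsilon$ be the identity of $Z_P$. The algebra $A_P=\varepsilon A\varepsilon$ has degree $n_P$
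and contains $w=\varepsilon u^s$. Over a splitting field, $u$ permutes $s$ blocks of
size $n_P$ cyclically. Hence the cycle contributes the factor
$(-1)^{(s-1)n_P}\Nrd_{A_P}(w)$ to $N(u)$.

Let $A'$ and $A''$ be the centralizers of $E$ and $Z_P$ in $A_P$. They have
degrees $rdm$ and $dm$ over these fields. We have $w\in A'$ and
$\Nrd_{A_P}(w)=N_{E/k}(\Nrd_{A'}(w))$. Over a separable closure $E^{\rm sep}$, write
$A'\otimes_EE^{\rm sep}=\End(W)$. The space $W$ is the sum of $r$ eigenspaces $W_j$
of $Z_P$, each of dimension $dm$, and $w$ permutes them cyclically. Therefore
$$\Nrd_{A'}(w)=(-1)^{(r-1)dm}\gamma,\qquad\gamma=\det(w^r|W_j)=\Nrd_{A''}(w^r)\in E^*.$$
Collecting the signs gives the product formula.

Next write $A''=R_P\otimes_{Z_P}C_P$, where $C_P$ has degree $m$. By the
Skolem--Noether theorem, $w^r=bc$ with $b\in R_P^*$ and $c\in C_P^*$. The map
$\alpha(x)=wxw^{-1}$ preserves $R_P$ and $C_P$ and fixes $bc$, so $\alpha(b)=zb$ with
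$z\in Z_P^*$. Since $\alpha^r(b)=b$, we have $N_{Z_P/E}(z)=1$. By Hilbert's Theorem 90
we can rescale $b$ and $c$ so that $\alpha$ fixes both. Their reduced norms then
lie in $E$, and $\gamma=\Nrd_{R_P}(b)^m\Nrd_{C_P}(c)^d$.

Finally, let $d=1$. The group $\Gal(E^{\rm sep}/E)$ acts on $\End(W)$ through
conjugation by semilinear maps of $W$. Their factor set $\xi$ determines the
Brauer class $[A']$. These maps commute with $w$ and permute the $W_j$. So they
act on $W'=\bigoplus_j\bigwedge^mW_j$, with factor set $\xi^m$. The fixed algebra in
$\End(W')$ is thus central simple over $E$, of degree $r$ and class $m[A']$. It
contains $Z_P$, acting on $\bigwedge^mW_j$ by the same embedding as on $W_j$. It also
contains the map $w'$ induced by $w$, which satisfies $w'zw'^{-1}=\tau(z)$ and
$w'^r=\gamma$. So it is the cyclic algebra $(Z_P/E,\tau,\gamma)$, and its invariant is
$m[E:k]\inv(A)$. By local reciprocity, a cyclic algebra $(Z_P/E,\tau,\gamma)$ has
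invariant $j/r$ exactly when $(\gamma,Z_P/E)=\tau^j$ \cite[Ch.~XIV, \S1]{Serre}.
Here $j=rm[E:k]\inv(A)=n_P\inv(A)$.
\end{proof}

\subparagraph{Proof of Theorem \ref{th1}}
Assume that $g=1$, and let $\wp\notin S$. Let $W_i$ be the group of $b\in B_{i,\wp}^*$
such that $(1,\dots,b,\dots,1)\in\bar\Ha_\wp^*$, and put
$$U_i=N_{Z_i/K}\big(\Nrd_{B_i}(W_i)\big),\qquad U_\wp=\bigcap_iU_i.$$
The group $U_\wp$ is open in $\Oo_\wp^*$, and it equals $\Oo_\wp^*$ for almost all $\wp$.
A core maps onto $\bar\Ha_\wp$ with nilpotent kernel, so every element of $W_i$
lifts to a unit of the core. Formula (\ref{norm}) then gives
$U_i^{m_i}\subseteq G_\wp$. The Artin map of $F_\infty$ is also trivial on $U_i^{d_i}$.
Since $g=1$, it is trivial on $U_\wp$. Hence it is trivial on
$K^*\prod_{\wp\in S}G_\wp\prod_{\wp\notin S}U_\wp$, an open subgroup of finite index in
$J_K$. So $F_\infty/K$ is finite, and Theorem \ref{th2} gives $\Da_0$ with
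$F(\Da_0|\Ha)=F_\infty$. If $\Ha\subseteq\Da\subseteq\Da_0$, then
$H(\Da|\Ha)\subseteq H(\Da_0|\Ha)$, and so
$$F_\infty\subseteq F_-(\Da|\Ha)\subseteq F^-(\Da|\Ha)\subseteq F_\infty.$$

Now assume that $g>1$. For $\wp\notin S$, apply Lemma \ref{normal} to the span of a
core of $\Ha_\wp$. By Proposition \ref{core}(d), $g$ divides every $d_P$ and $m_P$,
and hence every $n_P/r$. Therefore $G_\wp\subseteq K_\wp^{*g}$. Also
$N_{Z_i/K}(J_{Z_i})^{d_i}\subseteq J_K^g$. It follows that $F_\infty$ contains every
abelian extension of exponent dividing $g$ that splits completely at $S$. By
the Grunwald--Wang theorem, such extensions have unbounded degree.
Theorem \ref{th2} completes the proof.\qed

\subparagraph{Proof of Theorem \ref{th3}}
All the $d_i$ equal $1$, so $g=1$ and $F_M=F_\infty$. An abelian extension has
trivial Artin map on every $N_{Z_i/K}(J_{Z_i})$ if and only if it lies in $L$.
So $F_\infty$ is the subfield of $L$ fixed by the images of the $G_\wp$. For
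$\wp\in S$ we have $G_\wp=K_\wp^*$, unless $\wp$ is real and ramified in $\A$. In that
case $G_\wp$ is the group of positive reals, and its image is trivial. For
$\wp\notin S$, let $u$ normalize a core and induce $\sigma\in\Gamma_\wp$. In the notation
of Lemma \ref{normal}, functoriality of the Artin map gives
$\big(N_{E/K_\wp}(\gamma),L/K\big)_\wp=(\gamma,Z_P/E)|_L$. That lemma therefore yields
$(N(u),L/K)_\wp=\theta_\wp(\sigma)$.\qed

\begin{example}
Let $\Ha$ be an order spanning a quaternion $K$-subalgebra of an algebra of
degree $4$. Then $d_1=m_1=2$, so $g=2$ and $F_M$ does not exist. This applies to
$M_2(\Z)\otimes1\subseteq M_4(\Q)$.
\end{example}

\begin{example}
The core cannot be replaced by the order itself, nor by its semisimple
reduction. Let $K=\Q$, $S=\{\infty\}$, $L=\Q(\sqrt3)$ and $\A=\End_\Q(L^2)$. Let
$\mathfrak T$ be the ring of matrices
$\left(\begin{smallmatrix}a&x\\0&b\end{smallmatrix}\right)$ over $\Z[\sqrt3]$, and let
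$\Lambda\subseteq\mathfrak T$ be the lattice defined by $x\equiv a\pmod 6$. Since
$6\mathfrak T\subseteq\Lambda$, both
$$\Ha_1=\Z+6\mathfrak T\qquad\text{and}\qquad\Ha_2=\Z+6\Lambda$$
are orders. They span the same algebra $B$, whose center is $L$, and they have
the same image in $\bar B=L\times L$.

An element normalizing $B_p$ is $L_p$-linear or semilinear on $L_p^2$, so its
determinant is a norm from $L_p$. Hence $F_0(\A|\Ha_1)=F_0(\A|\Ha_2)=L$. On the
other hand, each $\theta_p(\sigma)$ is a power of $(-1,L/\Q)_p$, and this symbol is
non-trivial exactly for $p=2,3$.

By Proposition \ref{core}(e), the diagonal matrices form a core of $\Ha_{1,3}$.
Galois conjugation on the first coordinate normalizes this core and has
determinant $-1$. So $F_M(\A|\Ha_1)=\Q$, and $\Ha_1$ is never selective.

Now let $p\in\{2,3\}$, and suppose that $\Ha_{2,p}$ has a core $\Ca\neq\Ha_{2,p}$. The
radical of $B_p$ is a minimal ideal, so $\Q_p\Ca$ maps isomorphically onto
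$L_p\times L_p$. It is then a maximal commutative subalgebra of $\A_p$, and so it
contains the center $L_p$ of $B_p$. By Proposition \ref{core}(d), $\Ca$ contains a
lift of $(6\sqrt3,6\sqrt3)$, which must be the scalar matrix $6\sqrt3$. But the
scalar matrices in $\Ha_{2,p}$ form the ring $\Z_p+36\Z_p[\sqrt3]$, a
contradiction. Thus $\Ha_{2,p}$ is its own core, and $G_p$ consists of norms from
$L_p$. Therefore $F_M(\A|\Ha_2)=L$, and $\Ha_2$ is selective for some genus.
\end{example}

\section{Conjugacy classes in definite algebras}

\subparagraph{Proof of Theorem \ref{th4}}
If $B=K$, every order contains $\Ha$. Suppose that $B=\A$. An order in the genus
of $\Ha$ that contains a conjugate of $\Ha$ equals that conjugate, because the two
have the same volume. So if this genus has several classes, only one of them
represents $\Ha$. If it has a single class, then any order in the genus of an
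order $\Da\supseteq\Ha$ contains a member of the genus of $\Ha$, and hence a
conjugate of $\Ha$.

Finally, assume that $K\neq B\neq\A$, and let $\Ma\supseteq\Ha$ be maximal. For
$\wp\in S$ the group $\A_\wp^*/K_\wp^*$ is compact, so conjugacy classes in
$\prod_{\wp\in S}\A_\wp$ are compact. As $\Ma$ is discrete and closed in this product,
it contains only finitely many $\A^*$-conjugates $\Ha_1,\dots,\Ha_l$ of $\Ha$.

Fix a place $\wp\notin S$. By the Cartan--Brauer--Hua theorem, $\A^*$ does not
normalize the division subalgebra $B$. So each condition
$aB_\wp a^{-1}=K_\wp\Ha_j$ defines a proper Zariski closed subset of $\A_\wp^*$. The
open group $\Ma_\wp^*$ is Zariski dense, so it has an element $a$ outside all these
subsets. Comparing dimensions, we see that $\Ha_j\not\subseteq a\Ha_\wp a^{-1}$ for
all $j$. Hence, for large $t$,
$$\Ha_j\not\subseteq a(\Ha_\wp+\wp^t\Ma_\wp)a^{-1}\qquad(j=1,\dots,l).$$
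Put $\Da=\Ha+\wp^t\Ma$, and let $\Da'$ be obtained from $\Da$ by conjugating its
$\wp$-component by $a$. Then $\Da'$ is in the genus of $\Da$, lies in $\Ma$, and
contains none of the $\Ha_j$. So the class of $\Da$ represents $\Ha$, while the
class of $\Da'$ does not.\qed

\end{document}
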